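\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\git}{/\!\!/}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
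\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\title[The kernel of Chevalley restriction for orthogonal groups]{The kernel of the higher-dimensional Chevalley restriction map for orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Chevalley Restriction, Invariant Theory, Commuting Scheme, Orthogonal Groups, Pfaffians, Rogers--Ramanujan Partitions}

\begin{abstract}
We study the invariants of the scheme of $d$ commuting skew symmetric $n\times n$ matrices which vanish on a Cartan subalgebra, in characteristic $0$. For $d\le 6$ and all $n$, we prove that they form an ideal of square zero. For $d=4$, we describe the invariant rings for all $n$ at once, using the square root of one power series which comes from Laplace's method. It follows that the number of independent invariants supported at the origin is at least a Rogers--Ramanujan partition number. As applications, we obtain embedded components of the categorical quotient and some trace identities.
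\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\K$ of characteristic $0$. Let $G$ be a reductive group over $\K$ with Lie algebra $\fg$, Cartan subalgebra $\ft$ and Weyl group $W$. The equations $[X_i,X_j]=0$ define the commuting scheme $\fC^d_{\fg}\subset\fg^d$. Since it contains $\ft^d$, there is a restriction homomorphism
\[\Phi:\K[\fC^d_{\fg}]^G\longrightarrow \K[\ft^d]^W.\]
The work of Chen and Ng\^o \cite{CN1} on Higgs bundles over $d$-dimensional varieties raised the following problem.

\begin{conjecture}[Chen--Ng\^o]\label{conj}
The homomorphism $\Phi$ is bijective.
\end{conjecture}

The case $d=1$ is due to Chevalley, and the case $d=2$ to Li--Nadler--Yun \cite{LNY}; see also Sempliner--Yang \cite{SY}. For all $d$, the conjecture holds for $GL_n$ (Vaccarino \cite{Va}, Domokos \cite{Do}) and for symplectic groups (Chen--Ng\^o \cite{CN2}).

Song, Xia and Xu \cite{SXX} stated the same result for orthogonal groups. They reduced it to a degree bound for the square root of a universal determinant. One lemma in their proof of this bound is incorrect (Remark \ref{rem:gap}), and for $d\ge4$ the map $\Phi$ can have a kernel. Analogous classes are known when odd variables are allowed. They occur in Witten's work \cite{Wi} on the chiral ring of $SO_n$, in Chang's work \cite{Ch} on super-Chevalley restriction, and in \cite{KLM}.

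Our aim is to find the structure of this kernel. Put
\[R_n=\K[\fC^d_{\so_n}]^{O_n},\qquad \fN_n=\ker\Phi\subset R_n,\]
and let $R_n^\vee$ be the graded dual of $R_n$. The kernel for $SO_n$ is the same (Remark \ref{rem:SO}). Let $\fT_n\subset\fN_n$ be the ideal of invariants which vanish on the commuting scheme of $\so_2\oplus\so_{n-2}$. It is supported at the origin and has finite dimension.

To state the result for $d=4$, let $h=\sum h_\alpha x^\alpha$ be the generic even power series in four variables. Let $\cH=\K[h_\alpha]$, let $s$ be a square root of $h_0$, and let $\delta$ be the determinant of the quadratic part of $h(x_1,x_2,x_3,0)$. There is a unique even series $f$ in one variable such that
\[\int e^{-h(x)/\hbar}\,dx\qquad\text{and}\qquad(\pi\hbar)^{3/2}\int e^{-f(t)/\hbar}\,dt\]
have the same Laplace expansion at the origin. Write $\sqrt f=\sum_{j\ge0}z_jt^{2j}$, with $z_0=s$. The main result combines Theorems \ref{thm:square}, \ref{thm:four}, \ref{thm:RR} and \ref{thm:primitive}.

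\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item If $d\le6$, then $\fN_n^2=0$.
\item If $d=4$, there is a natural isomorphism of algebras
\[\bigoplus_{n\ge0}R_n^\vee\;\cong\;\cH[s^{\pm1}]\cap\cH[\delta^{-1},z_0,z_1,z_2,\dots].\]
The functionals which factor through $\Phi$ form the subalgebra $\cH[z_0]$.
\item If $d\ge4$, then $\dim\fT_n$ is at least the number of partitions of $n$ into parts congruent to $1$ modulo $6$ which differ pairwise by at least $12$.
\item If $d\ge4$ and $n=6j+1$, then $R_n$ contains a nonzero element of degree $8j$ which vanishes on the commuting scheme of $\so_a\oplus\so_{n-a}$ for every $0<a<n$.
\end{enumerate}
\end{theorem}

Thus up to dimension six the conjecture fails only to first order, however large $n$ is. On the other hand, already for $d=4$ it cannot be repaired by replacing $\ft$ with block diagonal subalgebras.

\begin{corollary}\label{cor:intro}
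Let $d\ge4$. Then $\fC^d_{\so_n}\git O_n$ has at least $n/2-90$ embedded components. Moreover, $\dim\fT_n\ge e^{c\sqrt n}$ for some $c>0$ and all large $n$.
\end{corollary}

These results fall short of a complete solution. We do not find the Hilbert series of $\fN_n$, we do not know whether $6$ is optimal in (1), and we do not treat exceptional groups.

We now outline the proof. As in \cite{SXX}, the starting point is the series $\sqrt{\det h(X)}$, whose coefficients span $R_n$. Applying a linear functional to it gives a function of $h$ and $s$. If
\[h=u^2+a_1^2+a_2^2+a_3^2,\qquad u\text{ even},\quad a_i\text{ odd},\]
then the series is a Pfaffian, so this function is a polynomial in $u$ and the $a_i$. The second fundamental theorem for $O_n$ shows that there is no other constraint. This step restates the trace identities of Procesi \cite{Pr}; their Pfaffian form goes back to Zubkov and Lopatin, see \cite{Lo}.

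The problem thus becomes one about sums of squares of power series. For (1), we show that in at most six variables the square of an even series without constant term is a limit of sums of three odd squares. For (2), we integrate out the three odd squares and show that what remains is a perfect square. This is close in spirit to the isochore Morse lemma of Colin de Verdi\`ere and Vey \cite{CV}. Setting $h=0$ then leaves the equation $(\sum z_jt^{2j})^2=0$, whose link with the Rogers--Ramanujan identities is known from \cite{FS,BMS}. A weight argument shows that no further relation appears, and gives (3) and (4).

\section{Notations and preliminaries}

A power series in $x=(x_1,\dots,x_d)$ is \emph{even} (resp.\ \emph{odd}) if all its monomials have even (resp.\ odd) total degree. We identify a quadratic form $x^tSx$ with the symmetric matrix $S$. A square root of a series with constant term $1$ is always taken with constant term $1$.

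Let $X=(X_1,\dots,X_d)$ be the tautological tuple of commuting skew symmetric matrices, and let $r=\lfloor n/2\rfloor$. We have $R_0=R_1=\K$. Let $\Lambda$ be the polynomial ring on symbols $T(x^\alpha)$, where $|\alpha|$ is even and positive, and extend $T$ linearly. There is a homomorphism
\[\Lambda\longrightarrow R_n,\qquad T(p)\longmapsto\tr p(X).\]
For an even series $g=1+\sum g_\alpha x^\alpha$, put
\[N(g)=\exp\bigl(\tfrac12T(\log g)\bigr).\]
This is a formal series in the $g_\alpha$ with coefficients in $\Lambda$. It satisfies $N(gg')=N(g)N(g')$, and its image over $R_n$ is $\sqrt{\det g(X)}$. If $T(x^\alpha)$ is given degree $|\alpha|$, each homogeneous component of $N(g)$ is a polynomial in finitely many $g_\alpha$. Specializations and density arguments will be applied to one such component at a time.

The first lemma is essentially contained in \cite[Section 3]{SXX}.

\begin{lemma}\label{lem:basis}
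\leavevmode
\begin{enumerate}
\item The map $\Lambda\to R_n$ is surjective, and the coefficients of $N(g)$ form a basis of $\Lambda$.
\item The ideal $\fN_n$ is spanned by the images of the coefficients of those monomials in the $g_\alpha$ which have more than $r$ factors.
\item An element of $\Lambda$ which maps to zero in every $R_n$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Traces of words generate the invariants of $O_n$ on tuples of matrices \cite[Section 7]{Pr}, and $O_n$ is linearly reductive. A monomial of odd degree in $X$ is skew symmetric, so its trace is zero. This gives surjectivity. The coefficients of $\exp(\frac12T(p))$, as a series in the $p_\alpha$, are nonzero multiples of the monomials of $\Lambda$. The substitution $p=\log g$ is an invertible graded change of variables, so (1) follows.

On $\ft^d$ the joint eigenvalues of $X$ are $\pm t_1,\dots,\pm t_r\in\K^d$, together with $0$ if $n$ is odd. Hence $N(g)$ restricts to $g(t_1)\cdots g(t_r)$. Here the coefficient of a monomial with more than $r$ factors is zero. The remaining coefficients are sums over distinct $S_r$-orbits of monomials, so they are linearly independent. This proves (2), and (3) follows by taking $r$ large.
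\end{proof}

We also need the Morse lemma with parameters, in a form which respects parity.

\begin{lemma}\label{lem:morse}
Let $C$ be a $\K$-algebra, and let $h\in C[[x',x'']]$ be even. Suppose that the quadratic part $Q$ of $h(x',0)$ has invertible determinant. Then $\partial_{x'}h(\xi,x'')=0$ has a unique solution $\xi(x'')$ without constant term, and $\xi$ is odd. Moreover, there are odd series $y=x'-\xi(x'')+(\text{terms of degree}\ge3)$ such that
\[h=Q(y)+h(\xi(x''),x'').\]
\end{lemma}

\begin{proof}
The formal implicit function theorem gives $\xi$, and uniqueness shows that it is odd. Put $\eta=x'-\xi$. Taylor's formula gives $h-h(\xi,x'')=\eta^t\Sigma\eta$, where $\Sigma$ is a symmetric matrix of even series with constant term $Q$. The matrix $Q^{-1}\Sigma$ is self-adjoint for $Q$, so $y=(Q^{-1}\Sigma)^{1/2}\eta$ has the required property.
\end{proof}

Finally, let $\zeta(t)=\sum_{j\ge0}\zeta_jt^{2j}$, and put
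\[B=\K[\zeta_0,\zeta_1,\dots]\big/\bigl(\text{coefficients of }\zeta(t)^2\bigr).\]
This ring is graded by the number of factors of a monomial, and also by the sum of its indices.

\begin{lemma}[\cite{FS,BMS}]\label{lem:RR}
The monomials $\zeta_{j_1}\cdots\zeta_{j_k}$ with $k\ge0$, $j_1\ge0$ and $j_{i+1}-j_i\ge2$ form a basis of $B$.
\end{lemma}

\section{Main theorems: duality and the square of the kernel}

Let $p$ be a generic even series without constant term, and let $a_1,a_2,a_3$ be generic odd series. Write
\begin{equation}\label{eq:E}
N\bigl((1+p)^2+a_1^2+a_2^2+a_3^2\bigr)=\sum_{k\ge0}E_k,
\end{equation}
where $E_k$ is homogeneous of degree $k$ in the coefficients of $p,a_1,a_2,a_3$.

\begin{lemma}\label{lem:pf}
If $k>n$, the coefficients of $E_k$ map to zero in $R_n$.
\end{lemma}

\begin{proof}
Let $\mathrm i=\sqrt{-1}$. Evaluate all series at $X$, and form the $2n\times2n$ matrices
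\[M=\begin{pmatrix}a_1+\mathrm ia_2&1+p+\mathrm ia_3\\-1-p+\mathrm ia_3&a_1-\mathrm ia_2\end{pmatrix},\qquad M_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
They are skew symmetric, because $p(X)$ is symmetric and the $a_i(X)$ are skew symmetric. The blocks of $M$ commute, so $\det M=\det((1+p)^2+\sum a_i^2)$. By uniqueness of square roots,
\begin{equation}\label{eq:pf}
\sum_kE_k=\Pf(M)/\Pf(M_0)\qquad\text{over }R_n.
\end{equation}
The Pfaffian has degree $n$ in the entries of $M$.
\end{proof}

The converse is proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:sft}
The kernel of $\Lambda\to R_n$ is spanned by the coefficients of the $E_k$ with $k>n$.
\end{lemma}

Let $\cM$ be the polynomial ring on the coefficients of an even series $u$ and three odd series $a_1,a_2,a_3$. We call the usual degree on $\cM$ the \emph{weight}. We also give the coefficient of $x^\alpha$ in any of these series the \emph{multidegree} $\alpha$. The group $GL_d$ acts on $\cM$ through linear substitutions in $x$. Put
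\[s=u(0),\qquad h=\sum_\alpha h_\alpha x^\alpha=u^2+a_1^2+a_2^2+a_3^2.\]
Then $h_0=s^2$. The elements $s$ and $h_\alpha$ $(\alpha\neq0)$ are algebraically independent, since every even series with nonzero constant term is the square of an even series. So $\cH=\K[h_\alpha]$ and $s$ have the same meaning as in the introduction. Define
\[\cR=\cM\cap\cH[s^{\pm1}]\subset\cM[s^{-1}],\]
and let $\cR_n$ be its part of weight $n$.

\begin{theorem}\label{thm:dual}
For all $d$ and $n$, the map $\ell\mapsto s^n\ell\bigl(N(h/s^2)\bigr)$ is a $GL_d$-equivariant isomorphism $R_n^\vee\to\cR_n$. The multiplication $\cR_a\otimes\cR_b\to\cR_{a+b}$ is dual to the restriction $R_{a+b}\to R_a\otimes R_b$. The functionals which vanish on $\fN_n$ correspond to the part of weight $n$ of $\cH[s]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basis}(1), the same formula identifies $\Lambda^\vee$ with the part of weight $n$ of $\cH[s^{\pm1}]$. Writing $u=s+p$, we have
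\[s^n\ell\bigl(N(h/s^2)\bigr)=\sum_ks^{n-k}\ell(E_k).\]
This lies in $\cM$ if and only if $\ell(E_k)=0$ for all $k>n$. By Lemma \ref{lem:sft}, this means that $\ell$ factors through $R_n$.

On block diagonal tuples $N(g)$ restricts to $N(g)\otimes N(g)$, which gives the second assertion. By Lemma \ref{lem:basis}(2), $\ell$ kills $\fN_n$ exactly when $\ell(N(g))$ has degree at most $r$ in the $g_\alpha$. This gives the third.
\end{proof}

Since $\so_2$ is abelian, $\cR_2$ is spanned by the $h_\alpha$. Let $(h)$ be the ideal of $\cR$ which they generate. Theorem \ref{thm:dual} gives
\begin{equation}\label{eq:T}
\fT_n^\vee\cong\bigl(\cR/(h)\bigr)_n\qquad(n\ge2).
\end{equation}

Write $N(1+p)=\sum_bN_b(p)$, where $N_b$ is homogeneous of degree $b$ in $p$.

\begin{theorem}\label{thm:square}
Suppose $d\le6$. Then $N_b(p_1)N_{b'}(p_2)=0$ over $R_n$ whenever $b+b'>n$. In particular, $\fN_n^2=0$.
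\end{theorem}

\begin{proof}
Call an even series $q\in\K[[x]]$ without constant term \emph{admissible} if, for every even $p$ without constant term, the series $N((1+\tau p)^2+\tau^2q)$ has degree at most $n$ in $\tau$ over $R_n$. This is a system of polynomial conditions on the coefficients of $q$. By Lemma \ref{lem:pf}, every sum of three odd squares is admissible.

We claim that $v^2$ is admissible for every even $v$ without constant term. By density, we may assume that the quadratic part of $v$ is nondegenerate. A quadratic form in at most six variables is a sum of three products of linear forms. So Lemma \ref{lem:morse} gives $v=\beta^t\gamma$, where $\beta$ and $\gamma$ are columns of three odd series. For $\epsilon\in\K^*$, the matrix
\[\Theta=\epsilon\,(I_3+\epsilon^{-2}\gamma\gamma^t)^{1/2}\]
is symmetric with even entries, and
\[v^2+\epsilon^2\beta^t\beta=\beta^t(\gamma\gamma^t+\epsilon^2I_3)\beta=(\Theta\beta)^t(\Theta\beta)\]
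is a sum of three odd squares. Hence the left side is admissible for all $\epsilon\ne0$. It depends polynomially on $\epsilon$, so it is also admissible for $\epsilon=0$. This proves the claim.

Now take $p=(p_1+p_2)/2$ and $v=\mathrm i(p_1-p_2)/2$. Then
\[(1+\tau p)^2+\tau^2v^2=(1+\tau p_1)(1+\tau p_2).\]
Therefore $\sum_{b+b'=k}N_b(p_1)N_{b'}(p_2)=0$ for $k>n$. The summands have different bidegrees in $(p_1,p_2)$, so each is zero. The last assertion follows from Lemma \ref{lem:basis}(2), because $2(r+1)>n$.
\end{proof}

\begin{remark}\label{rem:gap}
For $d\le3$, a general $q$ is itself a sum of three odd squares. So every $q$ is admissible, and $\fN_n=0$ as stated in \cite{SXX}.

For general $d$, the proof in \cite{SXX} needs a skew symmetric matrix for which a Pfaffian $h_{2d+2}$ vanishes while a certain $2d\times2d$ matrix $A$ is invertible (Lemma 5.2 there, whose notation we use in this paragraph). But when $h_{2d+2}=0$, the Pfaffians $h_{i,j,2d+2}$ are, up to sign, the maximal minors of a matrix with two rows. Their squares are then the inner products of isotropic vectors $v_i$ in a quadratic space of dimension three, and $A$ is the Gram matrix of the vectors $v_i+v_{2d+1}$. Thus $A$ has rank at most $3$.
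\end{remark}

\begin{remark}\label{rem:SO}
For odd $n$, the groups $SO_n$ and $O_n$ have the same invariants. For even $n$, the invariants of $SO_n$ are the direct sum of $R_n$ and the part on which $O_n$ acts by the determinant. The map $\Phi$ respects this decomposition. It is injective on the second summand by \cite[Lemma 4.1 and Proposition 4.2]{SXX}, which do not use the lemma just discussed. So the kernel for $SO_n$ is again $\fN_n$.
\end{remark}

\section{Main theorems: four commuting matrices}\label{sec:four}

We first recall the Laplace expansion. Let $g$ be an even series in $k$ variables with nondegenerate quadratic part $S$. If $g$ is a real polynomial and $S$ is positive definite, then integration over a small neighbourhood of $0$ gives
\[\int e^{-(g-g(0))/\hbar}\,dx\ \sim\ (\pi\hbar)^{k/2}(\det S)^{-1/2}\,Z(g),\qquad Z(g)=1+O(\hbar).\]
The coefficient of $\hbar^{j-1}$ in $Z(g)$ is a polynomial over $\mathbb Q$ in $(\det S)^{-1}$ and the $g_\alpha$ with $|\alpha|\le2j$. We use these polynomials to define $Z(g)$ in general. For $j\ge2$, the coefficient of $x_k^{2j}$ in $g$ enters this polynomial only through the term
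\begin{equation}\label{eq:wick}
-2^{-j}(2j-1)!!\,\bigl((S^{-1})_{kk}\bigr)^j\,g_{(0,\dots,0,2j)}.
\end{equation}

For the rest of this section $d=4$. Let $\Delta$ be the determinant of the quadratic part of $h$, and let $\delta$ be its upper left $3\times3$ minor. By \eqref{eq:wick} with $k=1$, there is a unique series $f=\sum_{j\ge0}f_jt^{2j}$ over $\cH[\Delta^{-1}]$ with
\[f_0=h_0,\qquad f_1=\Delta,\qquad Z(f)=Z(h).\]
Put $z=\sum_{j\ge0}z_jt^{2j}=s\sqrt{f/s^2}$. The next lemma is the key step. Its proof is also deferred to Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:z}
\leavevmode
\begin{enumerate}
\item Each $f_j$ lies in $\cH$. The difference $f_j-\delta^jh_{(0,0,0,2j)}$ is a polynomial in the other $h_\alpha$ with $|\alpha|\le2j$.
\item Each $z_j$ lies in $\cR$. It is $SL_4$-invariant, of weight $6j+1$ and multidegree $(2j,2j,2j,2j)$.
\item If $h$ is specialized to a series with $\delta\ne0$, and $h=Q(y)+g(x_4)$ as in Lemma \ref{lem:morse}, then $f$ is obtained from $g$ by an invertible odd substitution. If $h=x_1^2+x_2^2+x_3^2+g(x_4)$, then $f=g$.
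\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:four}
If $d=4$, then $\cR=\cH[s^{\pm1}]\cap\cH[\delta^{-1},z_0,z_1,\dots]$.
\end{theorem}

\begin{proof}
Put $\cS=\cH[\delta^{-1},z_0,z_1,\dots]\subset\cM[\delta^{-1}]$. Modulo $s$, the minor $\delta$ is the square of the determinant of $(\partial_ia_k(0))_{1\le i,k\le3}$. So $s$ does not divide $\delta$ in $\cM$, and
\[\cH[s^{\pm1}]\cap\cS\subset\cM[s^{-1}]\cap\cM[\delta^{-1}]=\cM.\]
It remains to prove that $\cR\subset\cS$.

Let $h'$ denote the family of those $h_\alpha$ for which $x^\alpha$ is not a power of $x_4$ (we count $1$ as a power of $x_4$). By Lemma \ref{lem:z}(1) and the equation $f=z^2$, the algebra $\cS$ is generated by $h'$, $\delta^{-1}$ and the $z_j$.

We claim that $h',z_1,z_2,\dots$ are algebraically independent in $\cM/(s)$. Assign to them any values in $\K$ with $\delta\neq0$ and $z_1\ne0$, and put $z_0=0$. By Lemma \ref{lem:z}(1), there is an even series $h$ with the given $h'$ and with $f=z^2$. Write $h=Q(y)+g(x_4)$. By Lemma \ref{lem:z}(3), $g$ vanishes to order exactly $4$. So $g=u^2$ for an even series $u$ with $u(0)=0$. Also $Q(y)$ is a sum of three odd squares. We obtain a point of $\Spec\cM/(s)$ with the given $h'$, at which the series $z$ has the given value up to sign. Replacing $u$ by $-u$ fixes $h$ and changes the sign of $z$. Thus all the assigned values are attained, which proves the claim.

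It follows that $\cS\cap s\cM[\delta^{-1}]=s\cS$. Now let $\psi\in\cR$, and choose the least $k\ge0$ with $s^k\psi\in\cS$. If $k>0$, then $s^k\psi\in s\cS$, contrary to minimality. Hence $\psi\in\cS$.
\end{proof}

To extract nonvanishing statements, we use the homomorphism
\[\ev:\cM\longrightarrow B,\qquad(u,a_1,a_2,a_3)\longmapsto(\zeta(x_4),x_1,x_2,x_3).\]
It satisfies
\begin{equation}\label{eq:ev}
\ev(h)=x_1^2+x_2^2+x_3^2,\qquad\ev(\delta)=1,\qquad\ev(z_j)=\zeta_j.
\end{equation}
For the last equality, make the same substitution over the domain $\K[\zeta_0,\zeta_1,\dots]$. There Lemma \ref{lem:z}(3) gives $z^2=\zeta^2$, and $z_0=\zeta_0$.

\begin{lemma}\label{lem:weight}
Let $\psi\in\cR$ have multidegree $(m_1,m_2,m_3,m_4)$. If $m_i<m_4$ for some $i\le3$, then $\ev(\psi)=0$.
\end{lemma}

\begin{proof}
For $c\in\K$, define $\ev_c$ like $\ev$, with $\zeta(x_4+cx_i)$ in place of $\zeta(x_4)$. The maps $\ev_c$ and $\ev$ agree on $\cH$, because $\zeta^2=0$ over $B$. They agree on the $z_j$, because these are $SL_4$-invariant. By Theorem \ref{thm:four} and \eqref{eq:ev}, they agree on $\cR$.

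Differentiating in $c$ gives $\ev\circ\,e=0$ on $\cR$. Here $e$ is the root vector of $\mathfrak{sl}_4$ which raises $m_4$ by one and lowers $m_i$ by one. The ring $\cR$ is a sum of finite-dimensional modules for the corresponding $\mathfrak{sl}_2$. In such a module, every weight vector with $m_4-m_i>0$ is in the image of $e$.
\end{proof}

\begin{theorem}\label{thm:RR}
If $d=4$, the assignment $\zeta_j\mapsto z_j$ defines an injective homomorphism $B\to\cR/(h)$. Consequently, if $n=6m+k\ge2$ with $m,k\ge0$, the dimension of the space of $SL_4$-invariants of degree $8m$ in $\fT_n$ is at least
\[\#\{(j_1,\dots,j_k)\mid j_1\ge0,\ j_{i+1}-j_i\ge2,\ j_1+\dots+j_k=m\}.\]
\end{theorem}

\begin{proof}
The map is well defined, since the coefficients of $z^2=f$ lie in $(h)$. A monomial with $k$ factors and index sum $m$ goes to an element of weight $6m+k$ and multidegree $\mu=(2m,2m,2m,2m)$. So the kernel is bigraded.

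Let $P$ be a bihomogeneous polynomial with $P(z)=\sum_\alpha h_\alpha\psi_\alpha$, where $\psi_\alpha\in\cR$. We may assume that $\psi_\alpha$ has multidegree $\mu-\alpha$. By \eqref{eq:ev}, we have $\ev(h_\alpha)=0$ unless $x^\alpha=x_i^2$ with $i\le3$. In that case $\ev(\psi_\alpha)=0$ by Lemma \ref{lem:weight}. Hence $P(\zeta)=\ev(P(z))=0$ in $B$. The second assertion follows from \eqref{eq:T} and Lemma \ref{lem:RR}.
\end{proof}

\begin{theorem}\label{thm:primitive}
Let $d=4$, $j\ge1$ and $n=6j+1$. There is a nonzero $SL_4$-invariant element of degree $8j$ in $R_n$ whose image in $R_a\otimes R_{n-a}$ is zero for all $0<a<n$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:dual} and complete reducibility, it suffices to show that $z_j$ is not a sum of products $\psi\psi'$ of elements of $\cR$ of positive weight. Suppose it is. We may assume that all factors are homogeneous for the weight and the multidegree, and that each product has the multidegree of $z_j$.

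Consider a term with $\ev(\psi\psi')\neq0$. By Lemma \ref{lem:weight}, both factors satisfy $m_i\ge m_4$ for all $i$. Their product has four equal multidegrees, so each factor does too. If $\ev(\psi)$ had a nonzero constant term, then $\psi$ would contain a monomial in the coefficients of $x_i$ in $a_i$, $i\le3$. This forces $m_4=0$, hence all $m_i=0$, and then $\psi$ has weight $0$. So $\ev(\psi)$ has no constant term, and the same holds for $\ev(\psi')$.

Thus $\zeta_j$ lies in the square of the ideal $(\zeta_0,\zeta_1,\dots)$ of $B$. This is impossible, since the relations of $B$ are quadratic.
\end{proof}

For $d\ge4$, pulling back from the first four matrices is injective on invariants and commutes with restriction to subalgebras. So Theorems \ref{thm:RR} and \ref{thm:primitive} give parts (3) and (4) of Theorem \ref{thm:main}; the parts of the partition are the numbers $6j_i+1$.

\section{Proofs of some lemmas}\label{sec:lemmas}

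\subsection{Proof of Lemma \ref{lem:sft}}
Let $J_n\subset\Lambda$ be the span of the coefficients of the $E_k$ with $k>n$. By Lemma \ref{lem:pf}, it lies in the kernel of $\Lambda\to R_n$.

We first check that $J_n$ is an ideal. Let $g$ be a generic even series with constant term $1$. Multiplying \eqref{eq:E} by $N(g^2)$ has the same effect as the substitution
\[p\mapsto gp+(g-1),\qquad a_i\mapsto ga_i.\]
This substitution is affine linear in $(p,a)$. So the terms of degree greater than $n$ in $(p,a)$ arise only from the $E_k$ with $k>n$. Hence $N(g^2)E_k$ has coefficients in $J_n$ for $k>n$. The coefficients of $N(g^2)$ span $\Lambda$, so $J_n$ is an ideal.

Next we recall the second fundamental theorem \cite[Section 8]{Pr}. The ideal of relations among traces of words in $n\times n$ matrices and their transposes is generated by the following expressions. Split the $2n+2$ indices $i_0,\dots,i_n,j_0,\dots,j_n$ into $n+1$ ordered pairs. Use these pairs as the row and column indices of nonempty words $w_0,\dots,w_n$. Multiply these entries by
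\[\sum_{\sigma\in S_{n+1}}\operatorname{sgn}(\sigma)\prod_k[\,i_k=j_{\sigma(k)}\,],\]
where a bracket is $1$ if the equality holds and $0$ otherwise. Sum over all indices, and write the result formally as a polynomial $D$ in traces.

The invariant part of the ideal of $\fC^d_{\so_n}$ is generated by the elements $\tr([X_i,X_j]w)$, where $w$ is a word. Indeed, by averaging, such an invariant has the form $\sum\tr([X_i,X_j]F_{ij})$ with $F_{ij}$ equivariant, and each $F_{ij}$ is a combination of words with invariant coefficients \cite[Section 7]{Pr}. Dividing the formal trace algebra of skew symmetric matrices by these elements gives $\Lambda$. It therefore suffices to show that $D\in J_n$, when the $w_k$ are nonconstant monomials in $x$.

For this we compute in $R_l$, for an arbitrary $l$. Regard $M-M_0$ as a $2$-form $\omega$ on $\K^l\oplus\K^l$, and let $e_i,e_i'$ be the standard bases of the summands. Expanding the Pfaffian in \eqref{eq:pf} gives
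\[E_k=\frac1{k!}\sum_{i_1<\dots<i_k}\omega^{\wedge k}(e_{i_1},e'_{i_1},\dots,e_{i_k},e'_{i_k}).\]
So the full polarization of $E_{n+1}$ at $2$-forms $\omega_0,\dots,\omega_n$ is a fixed nonzero multiple of
\begin{equation}\label{eq:polar}
\sum_{i_0,\dots,i_n}(\omega_0\wedge\dots\wedge\omega_n)(e_{i_0},\dots,e_{i_n},e'_{i_0},\dots,e'_{i_n}).
\end{equation}
Let an index $i$ refer to the first summand and an index $j$ to the second. Then $w_k(X)$, with its pair of indices, is a bilinear form on $\K^l\oplus\K^l$. Let $\omega_k$ be its alternating part. This is a value of $M-M_0$, because $a_1\pm\mathrm ia_2$ are arbitrary odd series and $p+\mathrm ia_3$ is an arbitrary series without constant term.

With this choice, \eqref{eq:polar} alternates the $i$'s, alternates the $j$'s, and contracts the two groups. So it equals $D$ times a nonzero constant independent of $l$. By Lemma \ref{lem:basis}(3), $D$ is a multiple of a polarization of $E_{n+1}$ already in $\Lambda$. Hence $D\in J_n$. \qed

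\subsection{Proof of Lemma \ref{lem:z}}
We give a second construction of $f$, which does not divide by $\Delta$. Put $w=x_4$, and apply Lemma \ref{lem:morse} over $\cH[\delta^{-1}]$:
\[h=Q(y)+g(w),\qquad g(w)=h(\xi(w),w),\qquad dx=\rho(y,w)\,dy\,dw.\]
Here $\det Q=\delta$, and $\rho$ is even with constant term $1$. Averaging $\rho$ over $y$ with the normalized Gaussian weight $e^{-Q(y)/\hbar}$ gives a series $\sum_{m\ge0}\hbar^m\rho_m(w)$. Each $\rho_m$ is even with coefficients in $\cH[\delta^{-1}]$, and $\rho_0(0)=1$.

For an even series $\sigma(w)$, put
\[I\sigma=g'(w)\int_0^w\sigma.\]
This is again even, and its order of vanishing exceeds that of $\sigma$ by at least $2$. So we may define
\[\bar\rho=\sum_{m\ge0}I^m\rho_m,\qquad t=\delta^{-1/2}\int_0^w\bar\rho.\]
The inverse series $w(t)$ is an odd series in $\delta^{1/2}t$ with coefficients in $\cH[\delta^{-1}]$. We claim that
\begin{equation}\label{eq:f}
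f(t)=g(w(t)).
\end{equation}

Each coefficient of \eqref{eq:f} is an identity between rational functions over $\mathbb Q$ of finitely many $h_\alpha$. So we may check it when $h$ is a real polynomial with positive definite quadratic part, truncating $\bar\rho$ at a high order. Integration by parts shows that $\int e^{-g/\hbar}\hbar\sigma\,dw$ and $\int e^{-g/\hbar}I\sigma\,dw$ have the same expansion at the origin. Therefore
\begin{align*}
\int e^{-h/\hbar}dx&\sim(\pi\hbar)^{3/2}\delta^{-1/2}\sum_m\hbar^m\int e^{-g/\hbar}\rho_m\,dw\\
&\sim(\pi\hbar)^{3/2}\delta^{-1/2}\int e^{-g/\hbar}\bar\rho\,dw
=(\pi\hbar)^{3/2}\int e^{-g(w(t))/\hbar}\,dt.
\end{align*}
So $g(w(t))$ has constant term $h_0$, quadratic coefficient $\Delta$, and the same series $Z$ as $h$. This proves \eqref{eq:f}, and (3) follows.

\smallskip
\emph{Proof of (1).} By \eqref{eq:f}, $f_j$ lies in $\cH[\delta^{-1}]$. By definition it lies in $\cH[\Delta^{-1}]$. The polynomials $\delta$ and $\Delta$ are coprime in $\cH$, so $f_j\in\cH$. The second assertion is clear for $j=0,1$. For $j\ge2$, compare the coefficients of $\hbar^{j-1}$ in $Z(f)=Z(h)$, using \eqref{eq:wick} and $(S^{-1})_{44}=\delta/\Delta$.

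\smallskip
\emph{Proof of (2).} By (1), we have $z_j\in\cH[s^{\pm1}]$. To show that $z_j\in\cM$, it is enough to show that it lies in the local ring $\cM_{(s)}$.

Write $a=(a_1,a_2,a_3)^t$, $\nabla u=(\partial_1u,\partial_2u,\partial_3u)^t$ and $J=(\partial_ia_k)_{1\le i,k\le3}$. Both $\det J(0)$ and $\delta$ are units in $\cM_{(s)}$. Along the curve $x=(\xi(w),w)$, the first three partial derivatives of $h=u^2+a^ta$ vanish. That is,
\[u\nabla u+Ja=0.\]
Put $\theta=J^{-1}\nabla u$, evaluated on this curve. Its entries are odd series in $w$, and $a=-u\theta$. Hence
\[g=u^2(1+\theta^t\theta)=\eta^2,\qquad\eta=u\sqrt{1+\theta^t\theta}.\]
The series $\eta(w)$ is even, has constant term $s$, and has coefficients in $\cM_{(s)}$. By \eqref{eq:f}, we get $z(t)=\eta(w(t))$. So $z_j\in\cM_{(s)}$, and $z_j\in\cR$.

Finally, we use the uniqueness of $f$. Replacing $h(x)$ by $h(\gamma x)$, with $\gamma\in GL_4$, preserves $Z(h)$ and multiplies $\Delta$ by $(\det\gamma)^2$. So it replaces $f(t)$ by $f(t\det\gamma)$. Replacing $h$ by $\lambda^2h$ rescales $\hbar$ and multiplies $\Delta$ by $\lambda^8$. So it replaces $f(t)$ by $\lambda^2f(\lambda^3t)$. This gives the invariance, the multidegree and the weight of $z_j$. \qed

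\section{Applications}

We first pass from the origin to the other points of the quotient. Every closed point of $\Spec R_n$ is the image of some $x\in\ft^d$. Its centralizer in $G=O_n$ has the form $L=\prod_iGL_{k_i}\times O_m$, and the morphism
\begin{equation}\label{eq:etale}
\fC^d_{\fl}\git L\longrightarrow\fC^d_{\fg}\git G
\end{equation}
is \'etale at $x$. To see this, make a linear change of the tuple so that its first member has centralizer $L$. Luna's slice theorem \cite{Lu} gives a saturated neighbourhood $\fl^\circ$ of this member such that $\fl^\circ\git L\to\fg\git G$ is \'etale and $G\times_L\fl^\circ$ is the base change of $\fg$. We may assume that $\operatorname{ad}X_1$ is invertible on $\fg/\fl$ for $X_1\in\fl^\circ$. Then $[X_1,X_i]=0$ forces $X_i\in\fl$ scheme-theoretically. So near $x$, the map \eqref{eq:etale} is a base change of an \'etale map.

If $x\neq0$, then $m\le n-2$. By the restriction theorem for general linear groups \cite{Va,Do}, the ring $\K[\fC^d_{\fl}]^L$ embeds in the ring of functions on the commuting scheme of $\so_2^{(n-m)/2}\oplus\so_m$. Thus $\fT_n$ maps to zero in $\K[\fC^d_{\fl}]^L$, and so vanishes near $x$. This shows that $\fT_n$ is supported at the origin, as stated in the introduction.

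For $2\le m\le n$ with $m\equiv n\pmod 2$, let $Y_m\subset\Spec R_n$ be the image of the tuples in $\so_2^{(n-m)/2}\oplus0$. It is a proper closed irreducible subset of the irreducible scheme $\Spec R_n$.

\begin{corollary}\label{cor:embedded}
Let $d\ge4$ and let $m$ be as above. Choose $k\in\{1,\dots,6\}$ with $k\equiv m\pmod6$. If $m\ge6k^2-5k$, then $Y_m$ is an embedded component of $\Spec R_n$. In particular, this holds whenever $m\ge181$.
\end{corollary}

\begin{proof}
The parts $1,13,\dots,12k-11$ have sum $6k^2-5k$, and the largest may be increased by any multiple of $6$. So $\fT_m\ne0$ by Theorem \ref{thm:main}(3), and the origin is an associated point of $\Spec R_m$. Near a general point of $Y_m$, the map \eqref{eq:etale} has source $\mathbb A^{d(n-m)/2}\times\Spec R_m$. An \'etale morphism sends associated points to associated points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
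The first assertion follows from Corollary \ref{cor:embedded}. For the second, choose $k\equiv n\pmod6$ with $\sqrt{n/13}-6<k\le\sqrt{n/13}$. Subtract $(0,2,\dots,2k-2)$ from the sequences in Theorem \ref{thm:RR}. They become the partitions of $(n-k)/6-k(k-1)\ge k^2$ into at most $k$ parts. The number of these is at least
\[\frac1{k!}\binom{k^2+k-1}{k-1}\ge\frac{k^{2k-1}}{(k!)^2}=e^{2k-O(\log k)}.\qedhere\]
\end{proof}

The identities proposed in \cite[Section 6]{SXX} hold in the following form for up to six matrices.

\begin{corollary}
Let $d\le6$, and let $X_1,\dots,X_d$ be commuting skew symmetric $n\times n$ matrices over a commutative $\K$-algebra.
\begin{enumerate}
\item If $n$ is odd and $p,p'\in\K[x]$ have no constant term, then $\det p(X)\det p'(X)=0$.
\item For monomials $w=(w_0,\dots,w_r)$ in $X$ of positive even degree, put
\[F(w)=\sum_{\sigma\in S_{r+1}}\ \prod_{\text{cycles }C\text{ of }\sigma}\Bigl(-\frac12\tr\prod_{i\in C}w_i\Bigr).\]
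Then $F(w)F(w')=0$ for any two such families $w,w'$.
\end{enumerate}
\end{corollary}

\begin{proof}
It is enough to treat the tautological tuple. The determinants in (1) vanish on $\ft^d$, where $0$ is a joint eigenvalue. The expression $F(w)$ is, up to sign, a full polarization of $N_{r+1}$. So all the factors lie in $\fN_n$, and Theorem \ref{thm:square} applies.
\end{proof}

\begin{example}
Let $d=4$. The first coefficients of $z$ are
\[z_0=s,\qquad z_1=\frac{\Delta}{2s},\qquad z_2=\frac{4h_0f_2-\Delta^2}{8s^3}.\]
They are functionals on $R_1$, $R_7$ and $R_{13}$. The functional $z_1$ does not vanish on the Gram determinant $\det(\tr X_iX_j)_{1\le i,j\le4}$, although $\so_7$ has rank $3$. The first monomials of Lemma \ref{lem:RR} give nonzero elements of $\fT_n$ in the following degrees.
\[
\begin{array}{c|ccccccc}
n&7&13&14&19&20&25&26\\\hline
\text{monomials}&z_1&z_2&z_0z_2&z_3&z_0z_3&z_4&z_0z_4,\ z_1z_3\\
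\text{degree}&8&16&16&24&24&32&32
\end{array}
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BMS} C. Bruschek, H. Mourtada, J. Schepers, \emph{Arc spaces and the Rogers--Ramanujan identities}, Ramanujan J. 30 (2013), 9--38.

\bibitem{Ch} C.-M. Chang, \emph{Super-Chevalley restriction and relative Lie algebra cohomology over the $2|3$ algebra}, arXiv:2604.23549.

\bibitem{CN1} T.-H. Chen, B. C. Ng\^o, \emph{On the Hitchin morphism for higher-dimensional varieties}, Duke Math. J. 169 (2020), 1971--2004.

\bibitem{CN2} T.-H. Chen, B. C. Ng\^o, \emph{Invariant theory for the commuting scheme of symplectic Lie algebras}, arXiv:2102.01849.

\bibitem{CV} Y. Colin de Verdi\`ere, J. Vey, \emph{Le lemme de Morse isochore}, Topology 18 (1979), 283--293.

\bibitem{Do} M. Domokos, \emph{Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies}, arXiv:0706.2154.

\bibitem{FS} B. Feigin, A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

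\bibitem{KLM} T. Kibe, S. van Leuven, K. Mathieson, \emph{Non-Coulomb $Q$-cohomology and quantum lifting}, arXiv:2610.22332.

\bibitem{LNY} P. Li, D. Nadler, Z. Yun, \emph{Functions on the commuting stack via Langlands duality}, Ann. of Math. 200 (2024).

\bibitem{Lo} A. A. Lopatin, \emph{Relations between $O(n)$-invariants of several matrices}, Algebr. Represent. Theory 15 (2012), 855--882.

\bibitem{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{SY} J. Sempliner, X. Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.

\bibitem{SXX} L. Song, X. Xia, J. Xu, \emph{A higher-dimensional Chevalley restriction theorem for orthogonal groups}, arXiv:2207.03147.

\bibitem{Va} F. Vaccarino, \emph{Symmetric products, linear representations and the commuting scheme}, arXiv:math/0602660.

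\bibitem{Wi} E. Witten, \emph{Chiral ring of $Sp(N)$ and $SO(N)$ supersymmetric gauge theory in four dimensions}, arXiv:hep-th/0302194.

\end{thebibliography}
\end{document}
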